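\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{note}{Note}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\css}{\mathcal{CSS}}
\newcommand{\Secat}{\mathcal Se \mathcal Cat}
\newcommand{\nerve}{\operatorname{nerve}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A Short Comparison of Three Models]{A Short Comparison of
Three Models for the Homotopy Theory of Homotopy Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simplicial categories, Segal categories, and complete Segal spaces
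describe the same homotopy theory: by a theorem of Bergner, their
model categories are joined by a chain of Quillen equivalences. We
give a short proof of this theorem, including the existence of both
model structures on Segal precategories. The main point is that
every row of a projective cell complex is a set of simplices glued
together along their vertices. The passage from Segal categories to
simplicial categories thereby reduces to an elementary fact about
the free category on a graph.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy theory can be recorded in more than one way. Dwyer and
Kan attach to each category with weak equivalences a category
enriched over simplicial sets \cite{dk}, and these simplicial
categories are in turn the objects of a model category $\SC$
\cite{simpcat}. Rezk's complete Segal spaces give a second
description, in which composition is defined only up to homotopy.
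They are the fibrant objects of a model structure $\css$ on
simplicial spaces \cite{rezk}. Bergner showed that the two
descriptions agree by passing through Segal precategories, the
simplicial spaces which are discrete in degree zero. Our purpose is
to give a short proof of her result.

\begin{theorem} \cite[5.1, 6.3, 7.1, 7.5, 8.6]{three} \label{main}
The category of Segal precategories has two cofibrantly generated
model structures $\Secat_c$ and $\Secat_f$ whose weak equivalences
are the DK-equivalences. The cofibrations of $\Secat_c$ are the
monomorphisms, and those of $\Secat_f$ are generated by the set
$I_f$ of section \ref{precats}. The nerve, identity, and inclusion
functors give Quillen equivalences
\[ \SC \leftrightarrows \Secat_f \rightleftarrows \Secat_c
\rightleftarrows \css, \]
with the left adjoints written on top.
\end{theorem}

The difficult part is the leftmost equivalence. If $F$ is the left
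adjoint of the nerve $N$, one must show that the unit
$X \to NFX$ is a weak equivalence for every cofibrant $X$. Bergner's
comparison rests on a rigidification theorem for each fixed set of
objects \cite[5.5]{simpmon}, which in turn uses a multi-sorted
version \cite{multisort} of Badzioch's theorem on algebraic theories
\cite{bad}. The same plan is followed in \cite{br}, and Lurie treats
general enrichments in \cite[\S 2.2]{lurie}.

The most direct proof known to us, and the closest to ours, is that
of Cisinski and Moerdijk \cite{cm2}, which covers operads as well;
see also \cite[\S 4.3]{bp}, \cite[Ch.\ 14]{hm}, and
\cite[\S 4]{horel}. They show that the nerve preserves, up to an
inner anodyne extension, the pushout which adjoins a free morphism
to a given category. They apply this fact in each simplicial degree,
and then reach a general cofibrant object one cell at a time.

We observe that neither this pushout theorem nor the induction is
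needed. Both $F$ and $N$ act on each row $X_{*,m}$ separately, so we
may pass to rows once, for the whole of $X$. In a single row, the
cells of $X$ are attached only along vertices, and so the order of
attachment is irrelevant. Each row therefore generates a free
category, and all that remains is to compare a graph with the nerve
of its free category. The result on the unit then also shows, by a
formal argument, that $F$ is a left Quillen functor. We never
describe the fibrations of Segal precategories, and we use neither
quasi-categories nor model structures with a fixed set of objects.

What we offer is this shortcut; the ingredients have all appeared
before. The fact about graphs is known
\cite[1.5.7.3]{kerodon}, and the filtration by length with which we
prove it is used there and in \cite[4.2]{simpmon}. Resolving a
cofibrant object by free ones is an idea found in \cite{bad} and in
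\cite[8.5]{three}. The structure $\Secat_c$ was also constructed by
Hirschowitz and Simpson \cite{hs}. In taking its weak equivalences
from $\css$ we follow \cite[\S 8]{cm1} (see also \cite{chatz}), and
our section \ref{seccss} is essentially Bergner's argument. The
formal Lemma \ref{criterion} is a variant of an observation of
Barwick \cite[1.12]{barwick}.

Apart from textbook material, the proof uses five results, all
stated below. Two are general facts about model categories, namely
Smith's existence theorem and the homotopy invariance of realization.
The others are the existence of $\SC$, the existence of $\css$, and
Rezk's description of the weak equivalences between Segal spaces.
These last three are also the starting point of \cite{three}. No
result proved in \cite{three} or \cite{simpmon} is assumed.

\subsection{Organization of the Paper}
Sections \ref{background} and \ref{models} collect the background
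and the definitions. In section \ref{structures} we construct
$\Secat_c$ and $\Secat_f$ and compare them with each other. We
compare $\Secat_c$ with $\css$ in section \ref{seccss}, and
$\Secat_f$ with $\SC$ in section \ref{secsc}, where Theorem
\ref{main} is completed. Two routine lemmas are proved in section
\ref{proofs}.

\section{Background on Model Categories and Simplicial Spaces}
\label{background}

\subsection{Model Categories}
For a set $I$ of maps, an \emph{$I$-injective} is a map with the
right lifting property with respect to $I$. In the categories we
consider, the \emph{$I$-cofibrations} are the retracts of transfinite
composites of pushouts of maps in $I$. A model category is
\emph{combinatorial} if it is locally presentable and cofibrantly
generated. We use the following form of Smith's theorem.

\begin{theorem} \cite[1.7]{beke}, \cite[1.7, 1.10]{barwick}
\label{smith}
Let $U \colon \mathcal C \to \mathcal M$ be a colimit-preserving
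functor from a locally presentable category to a combinatorial model
category, and let $I$ be a set of maps in $\mathcal C$. Suppose that
$U$ takes the maps of $I$ to cofibrations and the $I$-injectives to
weak equivalences. Then $\mathcal C$ has a cofibrantly generated
model structure in which $I$ generates the cofibrations and $f$ is a
weak equivalence exactly when $Uf$ is one.
\end{theorem}

The sources ask for an accessible, accessibly embedded class $W$ of
maps which contains the $I$-injectives, is closed under retracts, and
has the two-out-of-three property. They also ask that the
$I$-cofibrations in $W$ be closed under pushouts and transfinite
composites. Here $W$ is the preimage of the weak equivalences of
$\mathcal M$, from which it inherits accessibility, closure under
retracts, and two-out-of-three. The last condition holds because an
$I$-cofibration lies in $W$ exactly when $U$ takes it to an acyclic
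cofibration.

The next lemma is proved in section \ref{proofs}.

\begin{lemma} \label{criterion}
Let $F \colon \mathcal M \to \mathcal N$ be a left adjoint between
model categories. Suppose that $\mathcal M$ has a set of generating
cofibrations whose domains are cofibrant and finitely presentable.
If $F$ preserves cofibrations, and preserves weak equivalences
between cofibrant objects, then $F$ is a left Quillen functor.
\end{lemma}

We also need the homotopy invariance of realization.

\begin{prop} \cite[VII.3.6]{gj} \label{realization}
In a simplicial model category, the realization
$|Z| = \int^{[m]} Z_m \otimes \Delta[m]$ takes degreewise weak
equivalences between Reedy cofibrant simplicial objects to weak
equivalences.
\end{prop}

\subsection{Simplicial Spaces and Their Rows}
A \emph{simplicial space} $X$ is a simplicial object
$[n] \mapsto X_n$ in simplicial sets. We write $X_{n,m}$ for the set
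of $m$-simplices of $X_n$, and we call the simplicial set
\[ X_{*,m} \colon [n] \mapsto X_{n,m} \]
the $m$th \emph{row} of $X$. Taking a row preserves colimits. A
simplicial set $K$ determines a constant simplicial space, also
written $K$, and a simplicial space $K^t$ all of whose rows are $K$.
The function complex $\Map(X,Y)$ has as $m$-simplices the maps
$X \times \Delta[m] \to Y$. Sets are regarded as discrete simplicial
sets.

In the Reedy model structure on simplicial spaces, the weak
equivalences are the levelwise ones and the cofibrations are the
monomorphisms \cite[\S 2]{rezk}. The generating cofibrations are the
inclusions
\begin{equation} \label{reedy}
\partial\Delta[m] \times \Delta[n]^t \cup \Delta[m] \times
\partial\Delta[n]^t \to \Delta[m] \times \Delta[n]^t,
\qquad m,n \geq 0.
\end{equation}
Replacing $\partial\Delta[m]$ by a horn gives the generating acyclic
cofibrations. When $n \geq 1$, the maps of both kinds are
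isomorphisms in degree zero.

\section{The Three Models} \label{models}

\subsection{Simplicial Categories}
By a \emph{simplicial category} we mean a small category enriched
over simplicial sets. Applying $\pi_0$ to the morphism spaces
$\mathcal C(x,y)$ gives an ordinary category $\pi_0\mathcal C$. A
vertex of $\mathcal C(x,y)$ is a \emph{homotopy equivalence} if it
becomes invertible in $\pi_0 \mathcal C$. A functor $g$ is a
\emph{DK-equivalence} if it induces weak equivalences on morphism
spaces and $\pi_0 g$ is an equivalence of categories.

\begin{theorem} \cite[1.1]{simpcat} \label{SC}
Simplicial categories form a model category $\SC$ whose weak
equivalences are the DK-equivalences. A functor $g$ is a fibration
exactly when it induces Kan fibrations on morphism spaces and every
homotopy equivalence $gx \to y$ is the image of a homotopy
equivalence with source $x$.
\end{theorem}

In particular, an acyclic fibration of $\SC$ is surjective on
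objects and induces acyclic Kan fibrations on morphism spaces.

\subsection{Complete Segal Spaces}
The \emph{spine} $G(n) \subseteq \Delta[n]$ is the union of the edges
$i \to i+1$. A \emph{Segal space} is a Reedy fibrant simplicial
space $W$ whose Segal maps
\[ W_n \to \Map(G(n)^t,W) = W_1 \times_{W_0} \cdots \times_{W_0} W_1 \]
are weak equivalences, and hence acyclic fibrations, for $n \geq 2$.
Its \emph{objects} are the elements of $W_{0,0}$, and its
\emph{mapping spaces} are the fibers of $W_1 \to W_0 \times W_0$.
The components of the mapping spaces are the morphisms of a category
$\Ho(W)$, in which each vertex $\sigma$ of $W_2$ gives the relation
$d_1\sigma = d_0\sigma \circ d_2\sigma$ \cite[\S 5]{rezk}. A map of
Segal spaces is a \emph{DK-equivalence} if it induces weak
equivalences on mapping spaces and an equivalence on $\Ho$.

Let $E$ be the nerve of the groupoid with objects $0$ and $1$ and
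exactly one morphism from any object to any other. A Segal space $W$
is \emph{complete} if restriction to a vertex,
$\Map(E^t,W) \to W_0$, is a weak equivalence.

\begin{theorem} \cite[7.2]{rezk} \label{CSS}
The left Bousfield localization of the Reedy structure at the maps
$G(n)^t \to \Delta[n]^t$ and $\Delta[0]^t \to E^t$ is a simplicial
model category $\css$. Its cofibrations are the monomorphisms, and
its fibrant objects are the complete Segal spaces. The product of an
acyclic cofibration with any simplicial space is an acyclic
cofibration.
\end{theorem}

Such a localization is cofibrantly generated \cite[4.1.1]{hirsch},
so $\css$ is combinatorial. We call its weak equivalences
\emph{Rezk equivalences}. They include the levelwise weak
equivalences.

\begin{theorem} \cite[7.7]{rezk} \label{rezkDK}
A map between Segal spaces is a Rezk equivalence if and only if it
is a DK-equivalence.
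\end{theorem}

\subsection{Segal Precategories} \label{precats}
A \emph{Segal precategory} is a simplicial space $X$ for which $X_0$
is discrete. These form a full subcategory $\Secat$ of simplicial
spaces which is closed under limits and colimits. It is locally
presentable, being the category of presheaves on
$\mathbf\Delta \times \mathbf\Delta$ with the maps
$([0],[m]) \to ([0],[m'])$ inverted. For $v \in X_0^{n+1}$, we write
$X_n(v)$ for the fiber of $X_n \to X_0^{n+1}$ over $v$, so that
$X_n = \coprod_v X_n(v)$.

The weak equivalences are defined in \cite[\S 5]{three} as follows.
Let $X \to LX$ be a functorial fibrant replacement for the
localization of the Reedy structure at the spine inclusions alone,
so that $LX$ is a Segal space \cite[7.1]{rezk}. A map $f$ of Segal
precategories is a \emph{DK-equivalence} if $Lf$ is one. Since
$X \to LX$ is a Rezk equivalence, Theorem \ref{rezkDK} shows that,
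for any choice of $L$,
\begin{equation} \label{same}
\text{$f$ is a DK-equivalence if and only if it is a Rezk
equivalence.}
\end{equation}
From now on we work with Rezk equivalences.

We next recall the two sets of generating cofibrations from
\cite[\S 4]{three}. The inclusion of $\Secat$ into simplicial spaces
has a left adjoint $Z \mapsto Z_r$, where $Z_r$ is the pushout of
$\pi_0 Z_0 \leftarrow Z_0 \to Z$. The set $I_c$ consists of
$\varnothing \to \Delta[0]^t$ and the images under $(-)_r$ of the
maps \eqref{reedy} with $n \geq 1$.

For a simplicial set $K$ and $n \geq 1$, define a Segal precategory
$\Sigma_n K$ by the pushout
\[ \xymatrix{K \times \Delta[n]_0^t \ar[r] \ar[d] &
K \times \Delta[n]^t \ar[d] \\
\Delta[n]_0^t \ar[r] & \Sigma_n K,} \]
where $\Delta[n]_0$ is the set of vertices of $\Delta[n]$. We set
\[ I_f = \{\varnothing \to \Delta[0]^t\} \cup
\{\Sigma_n \partial\Delta[k] \to \Sigma_n \Delta[k] \mid
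k \geq 0,\ n \geq 1\}. \]
The maps in the second family are called $P_{k,n} \to Q_{k,n}$ in
\cite{three}. For $k=0$ the domain is $\Delta[n]_0^t$, as
\cite[4.1]{three} requires.

Two properties of $\Sigma_n K$ can be read off from the pushout.
First, a map $\Sigma_n K \to X$ in $\Secat$ is a tuple
$v \in X_0^{n+1}$ together with a map $K \to X_n(v)$. Therefore
$f \colon X \to Y$ is an $I_f$-injective if and only if
\begin{equation} \label{inj}
\text{$f_0$ is onto and each $X_n(v) \to Y_n(fv)$ is an acyclic Kan
fibration.}
\end{equation}
Second, the $m$th row of $\Sigma_n K$ consists of one copy of
$\Delta[n]$ for each element of $K_m$, all sharing the same $n+1$
vertices. Therefore
\begin{equation} \label{cellrow}
\begin{gathered}
\text{each row of $\Sigma_n \partial\Delta[k] \to \Sigma_n \Delta[k]$
is a pushout of} \\
\text{a coproduct of copies of $\Delta[n]_0 \to \Delta[n]$.}
\end{gathered}
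\end{equation}
In particular, the maps in $I_f$ are monomorphisms.

Finally, let $Y$ be a simplicial space and $u \colon \mathcal O \to
Y_0$ a map from a set. We define a Segal precategory $u^*Y$, with a
projection to $Y$, by
\[ (u^*Y)_n = Y_n \times_{Y_0^{n+1}} \mathcal O^{n+1}. \]

\section{Two Model Category Structures on Segal Precategories}
\label{structures}

Both structures come from a single application of Smith's theorem.

\begin{theorem} \label{exist}
There are cofibrantly generated model structures $\Secat_c$ and
$\Secat_f$ on $\Secat$ whose weak equivalences are the
DK-equivalences and whose generating cofibrations are $I_c$ and
$I_f$, respectively. The cofibrations of $\Secat_c$ are the
monomorphisms, and the identity functors form a Quillen equivalence
$\Secat_f \rightleftarrows \Secat_c$.
\end{theorem}

We need two lemmas. The first is proved in section \ref{proofs}.

\begin{lemma} \label{monos}
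The $I_c$-cofibrations in $\Secat$ are the monomorphisms.
\end{lemma}

\begin{lemma} \label{injrezk}
Every $I_f$-injective $f \colon X \to Y$ is a Rezk equivalence.
\end{lemma}

\begin{proof}
Let $Z = f_0^*Y$ and factor $f$ as $X \to Z \xrightarrow{p} Y$. By
\eqref{inj}, the first map is a levelwise weak equivalence, and we
can choose a section $\sigma$ of $f_0$.

An element of $Z_{n,m}$ is a tuple $(y;x_0,\ldots,x_n)$, where
$y \in Y_{n,m}$ has vertices $fx_0,\ldots,fx_n$. Labeling the
vertices of $y$ by means of $\sigma$ gives a section $s$ of $p$. An
$n$-simplex of $E$ is a sequence $(e_0,\ldots,e_n)$ in $\{0,1\}$.
Define $H \colon Z \times E^t \to Z$ by
\[ H\bigl((y;x_0,\ldots,x_n),(e_0,\ldots,e_n)\bigr)
= (y;x'_0,\ldots,x'_n), \qquad
x'_i = \begin{cases} x_i & \text{if } e_i = 0, \\
\sigma f x_i & \text{if } e_i = 1. \end{cases} \]
The two inclusions $Z \to Z \times E^t$ are Rezk equivalences by
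Theorem \ref{CSS}, and their composites with $H$ are $\id_Z$ and
$sp$. Hence $H$ is a Rezk equivalence, and then so is $sp$. Since
$ps = \id_Y$, the map $p$ is a retract of $sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Both $I_c$ and $I_f$ consist of monomorphisms. By Lemma \ref{monos},
every $I_c$-injective is an $I_f$-injective, and by Lemma
\ref{injrezk}, every $I_f$-injective is a Rezk equivalence. Thus
Theorem \ref{smith} applies to the inclusion $\Secat \to \css$ with
either set, and \eqref{same} identifies the weak equivalences. The
identity $\Secat_f \to \Secat_c$ preserves cofibrations, and the two
structures have the same weak equivalences, so it is a left Quillen
equivalence.
\end{proof}

\section{The Quillen Equivalence Between $\Secat_c$ and $\css$}
\label{seccss}

For a simplicial space $W$, let $RW = u^*W$, where $u$ is the
inclusion $W_{0,0} \to W_0$. A map from a Segal precategory $X$ to
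$W$ sends $X_0$ into $W_{0,0}$, and so factors uniquely through
$RW$. Thus $R$ is right adjoint to the inclusion functor $I$.

\begin{theorem} \label{qecss}
The adjunction $I \colon \Secat_c \rightleftarrows \css \colon R$ is
a Quillen equivalence.
\end{theorem}

\begin{proof}
The functor $I$ preserves cofibrations and weak equivalences, so the
adjunction is a Quillen pair. Let $W$ be a complete Segal space. For
any simplicial set $K$ we have
\[ \Map(K^t,RW) = \Map(K^t,W) \times_{W_0^{K_0}} (W_{0,0})^{K_0}. \]
For $n \geq 1$, both $\partial\Delta[n]$ and $G(n)$ contain all the
vertices of $\Delta[n]$. The matching maps and Segal maps of $RW$ in
these degrees are therefore pullbacks of those of $W$. As $(RW)_0$
is discrete, it follows that $RW$ is a Segal space. The map
$RW \to W$ is an isomorphism on objects and on mapping spaces, so it
is a Rezk equivalence by Theorem \ref{rezkDK}. Consequently a map
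$X \to RW$ is a weak equivalence if and only if its adjoint
$X \to RW \to W$ is one.
\end{proof}

\section{The Quillen Equivalence Between $\SC$ and $\Secat_f$}
\label{secsc}

Let $\tau$ be the left adjoint of the ordinary nerve functor from
categories to simplicial sets. The objects of $\tau K$ are the
vertices of $K$. A simplicial category $\mathcal C$ amounts to a
simplicial object $[m] \mapsto \mathcal C_m$ in categories with a
constant set of objects. Likewise, a Segal precategory $X$ amounts
to a simplicial object $[m] \mapsto X_{*,m}$ in simplicial sets with
a constant set of vertices. Applying $\tau$ and $\nerve$ for each
$m$, we obtain an adjunction
\[ F \colon \Secat \rightleftarrows \SC \colon N, \qquad
(FX)_m = \tau(X_{*,m}), \quad
(N\mathcal C)_{*,m} = \nerve(\mathcal C_m). \]
This is the adjunction of \cite[\S 8]{three}, since
\begin{equation} \label{nerve}
(N\mathcal C)_n(x_0,\ldots,x_n) = \mathcal C(x_0,x_1) \times \cdots
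\times \mathcal C(x_{n-1},x_n).
\end{equation}
The $m$th row of its unit $X \to NFX$ is the unit
$X_{*,m} \to \nerve(\tau X_{*,m})$.

We first check that $N$ detects weak equivalences.

\begin{lemma} \label{detect}
A functor $g$ of simplicial categories is a DK-equivalence if and
only if $Ng$ is a Rezk equivalence.
\end{lemma}

\begin{proof}
Apply the small object argument to $N\mathcal C$, using the Reedy
generating acyclic cofibrations with $n \geq 1$. The result is a
natural levelwise weak equivalence $N\mathcal C \to W$ which is an
isomorphism in degree zero. The omitted generators only ask that
$W_0$ be a Kan complex, so $W$ is Reedy fibrant.

Since $W_0$ is discrete, each product \eqref{nerve} maps by a weak
equivalence to $W_n(x_0,\ldots,x_n)$. Hence $W$ is a Segal space
with the same objects as $\mathcal C$ and with weakly equivalent
mapping spaces. A composable pair in $\mathcal C_0$ gives a vertex
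of $W_2$ whose edges are the two morphisms and their composite, so
$\pi_0\mathcal C \cong \Ho(W)$ as categories. All of this is natural
in $\mathcal C$. Thus $g$ is a DK-equivalence if and only if the
induced map of Segal spaces is one, and Theorem \ref{rezkDK}
applies.
\end{proof}

The heart of the proof is the following statement.

\begin{prop} \label{unit}
For every cofibrant object $X$ of $\Secat_f$, the unit $X \to NFX$
is a Rezk equivalence.
\end{prop}

We prove it one row at a time. Call a map $f$ of simplicial sets
\emph{anodyne for $\css$} if $f^t$ is an acyclic cofibration in
$\css$. Such maps include the spine inclusions, and they are closed
under coproducts, pushouts, and transfinite composites.

A \emph{graph} is a simplicial set $\Gamma$ of dimension at most
one. The category $\tau\Gamma$ is then free: its morphisms are the
paths of nondegenerate edges. For example, $G(k)$ is a graph, and
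$\nerve(\tau G(k)) = \Delta[k]$.

\begin{lemma} \label{graph}
For every graph $\Gamma$, the unit $\Gamma \to \nerve(\tau\Gamma)$
is anodyne for $\css$.
\end{lemma}

\begin{proof}
A simplex of $\nerve(\tau\Gamma)$ is a string of composable paths.
Define its \emph{length} to be the number of edges in the composite
path. Faces and degeneracies do not increase length, so the
simplices of length at most $k$ form a simplicial subset
$T_k\Gamma$. We have $T_1\Gamma = \Gamma$ and
$\bigcup_k T_k\Gamma = \nerve(\tau\Gamma)$. It suffices to show that
$T_{k-1}\Gamma \to T_k\Gamma$ is anodyne for $\css$ when $k \geq 2$.
We do so by induction on $k$, for all graphs at once.

A path $w$ with $k$ edges is a map $G(k) \to \Gamma$, and it induces
a length-preserving map $\Delta[k] \to \nerve(\tau\Gamma)$. Summing
over all such paths gives a square
\[ \xymatrix{\coprod_w T_{k-1}G(k) \ar[r] \ar[d] &
T_{k-1}\Gamma \ar[d] \\
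\coprod_w \Delta[k] \ar[r] & T_k\Gamma.} \]
An $n$-simplex of length exactly $k$ is specified uniquely by its
composite $w$ and the places
$0 = \theta(0) \leq \cdots \leq \theta(n) = k$ at which $w$ is cut.
These sequences $\theta$ are exactly the $n$-simplices of
$\Delta[k]$ outside $T_{k-1}G(k)$. Hence the square is a pushout.

Now consider the inclusions
\[ G(k) \subseteq T_{k-1}G(k) \subseteq \Delta[k]. \]
The first is anodyne for $\css$ by the inductive hypothesis, applied
to the graph $G(k)$. The composite is a spine inclusion. By
two-out-of-three, the second inclusion is anodyne for $\css$, and
therefore so is $T_{k-1}\Gamma \to T_k\Gamma$.
\end{proof}

\begin{definition}
A \emph{bouquet} is a simplicial set which is a pushout of the form
\[ \mathcal O \longleftarrow \coprod_i \Delta[n_i]_0 \longrightarrow
\coprod_i \Delta[n_i], \]
where $\mathcal O$ is a set, each $n_i \geq 1$, and the left-hand
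map is arbitrary.
\end{definition}

\begin{lemma} \label{bouquet}
For every bouquet $S$, the map $S^t \to \nerve(\tau S)^t$ is a Rezk
equivalence.
\end{lemma}

\begin{proof}
Replacing each $\Delta[n_i]$ by its spine gives a graph $\Gamma$,
and $\Gamma \to S$ is a pushout of
$\coprod_i G(n_i) \to \coprod_i \Delta[n_i]$. It is therefore
anodyne for $\css$. Since $\tau$ preserves colimits and takes spine
inclusions to isomorphisms, we also have $\tau\Gamma \cong \tau S$.
Now apply Lemma \ref{graph} and two-out-of-three to
$\Gamma \to S \to \nerve(\tau S) \cong \nerve(\tau\Gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
Rezk equivalences are closed under retracts, so we may assume that
$X$ is built from $\varnothing$ by a transfinite composite of
pushouts of maps in $I_f$. By \eqref{cellrow}, each row of $X$ is
then built by adding vertices and by attaching simplices along their
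vertex sets. The attaching maps involve only vertices, so we can add
all the vertices first and then attach all the simplices at once. In
other words, each row of $X$ is a bouquet. By Lemma \ref{bouquet},
the maps
\[ (X_{*,m})^t \to ((NFX)_{*,m})^t \]
are Rezk equivalences for all $m$.

Any simplicial space $Y$ is naturally the realization of the
simplicial object $[m] \mapsto (Y_{*,m})^t$ of $\css$, since in
degree $n$ this realization is
$\int^{[m]} Y_{n,m} \times \Delta[m] = Y_n$. This simplicial object
is Reedy cofibrant, because its latching maps are inclusions of
degenerate simplices and all monomorphisms are cofibrations. The
result now follows from Proposition \ref{realization}.
\end{proof}

The remaining Quillen equivalence is a formal consequence.

\begin{theorem} \label{qesc}
The adjunction $F \colon \Secat_f \rightleftarrows \SC \colon N$ is
a Quillen equivalence.
\end{theorem}

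\begin{proof}
By \eqref{inj} and \eqref{nerve}, the functor $N$ preserves acyclic
fibrations, so $F$ preserves cofibrations. If $f$ is a weak
equivalence between cofibrant objects, then $NFf$ is a weak
equivalence by Proposition \ref{unit}, and hence so is $Ff$ by Lemma
\ref{detect}.

The domains of the maps in $I_f$ are finitely presentable, being
finite colimits of representable simplicial spaces. They are also
cofibrant: $\Sigma_n\varnothing$ is a coproduct of copies of
$\Delta[0]^t$, and $\Sigma_n$ preserves pushouts, so
$\Sigma_n\partial\Delta[k]$ is obtained from $\Sigma_n\varnothing$ by
finitely many pushouts of maps in $I_f$. By Lemma \ref{criterion},
the adjunction is a Quillen pair.

Finally, let $X$ be cofibrant and let $g \colon FX \to \mathcal C$
be any map. Its adjoint is the composite
\[ X \longrightarrow NFX \xrightarrow{\ Ng\ } N\mathcal C. \]
By Proposition \ref{unit} and Lemma \ref{detect}, this composite is
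a weak equivalence if and only if $g$ is one.
\end{proof}

Theorems \ref{exist}, \ref{qecss}, and \ref{qesc} together prove
Theorem \ref{main}.

\begin{note}
The argument shows why the smaller class of cofibrations is needed.
In $\Secat_c$ every object is cofibrant, so the rows of a cofibrant
object can be arbitrary. For $X = (\Delta[2]/\partial\Delta[2])^t$,
the category $FX$ is terminal. However, $X \to \Delta[0]^t$ is not a
Rezk equivalence, since the diagonal functor takes Rezk equivalences
to weak homotopy equivalences and takes $X$ to a $2$-sphere.
\end{note}

\section{Proofs of Lemmas \ref{criterion} and \ref{monos}}
\label{proofs}

Neither of these proofs uses the results of sections
\ref{structures}--\ref{secsc}.

\begin{proof}[Proof of Lemma \ref{criterion}]
Let $j \colon A \to B$ be an acyclic cofibration. We construct
acyclic cofibrations $A = A_0 \to A_1 \to \cdots$ over $B$. Given
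$A_k$, choose an acyclic fibration $A'_k \to A_k$ with $A'_k$
cofibrant. Factor the weak equivalence $A'_k \to B$ as a cofibration
$A'_k \to B'_k$ followed by an acyclic fibration $B'_k \to B$, and
set
\[ A_{k+1} = A_k \amalg_{A'_k} B'_k. \]
The map $A'_k \to B'_k$ is an acyclic cofibration between cofibrant
objects, so $F$ takes it to an acyclic cofibration. If $A_\infty$ is
the colimit of the $A_k$, it follows that $FA \to FA_\infty$ is an
acyclic cofibration.

We claim that $A_\infty \to B$ is an acyclic fibration. Consider a
lifting problem for this map against a generating cofibration
$K \to L$. Since $K$ is finitely presentable, $K \to A_\infty$
factors through some $A_k$. Since $K$ is cofibrant, it lifts further
to $A'_k$. The composite $K \to A'_k \to B'_k$ extends to a map
$L \to B'_k$ over $B$, because $B'_k \to B$ is an acyclic fibration.
Then $L \to B'_k \to A_\infty$ solves the lifting problem.

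The cofibration $j$ therefore lifts against $A_\infty \to B$, which
exhibits $j$ as a retract of $A \to A_\infty$. Hence $Fj$ is an
acyclic cofibration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monos}]
If a map $j$ of simplicial spaces is an isomorphism in degree zero,
then $j_r$ is a pushout of $j$. Thus the maps in $I_c$ are
monomorphisms, and so are all $I_c$-cofibrations.

Conversely, let $X \to Y$ be a monomorphism in $\Secat$. After
adjoining the missing elements of $Y_0$ by pushouts of
$\varnothing \to \Delta[0]^t$, we may assume that $X_0 = Y_0$. The
skeletal filtration writes $X \to Y$ as a transfinite composite of
pushouts of the maps \eqref{reedy}, one for each element of
$Y_{n,m} \setminus X_{n,m}$ which is nondegenerate in both
directions. Only maps with $n \geq 1$ occur. The functor $(-)_r$
preserves colimits and fixes $X \to Y$, so applying it expresses
$X \to Y$ as a transfinite composite of pushouts of maps in $I_c$.
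\end{proof}

\end{document}
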